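\documentclass[aps,prd]{revtex4-1}
\usepackage{amsmath,amssymb}
\def\Gt{{\tilde G}}
\def\Vt{{\tilde V}}
\def\pt{{\tilde\phi}}
\def\lt{{\tilde\lambda}}
\def\Lt{{\tilde\Lambda}}
\def\R{{\mathcal R}}
\def\PS{{\mathcal P}}
\def\nb{\nabla}
\newcommand{\ben}{\begin{equation}}
\newcommand{\een}{\end{equation}}

\begin{document}

\title{Consistent scale setting and primordial spectra in renormalisation group improved inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which choices of the renormalisation group scale $k$ allow cosmological perturbations when a running Newton coupling $G(k)$ and a running scalar potential are inserted into the Einstein equations. If $k$ is fixed by the Bianchi identity and the unmodified Klein-Gordon equation, we show that all scalar perturbations vanish, so that the scale-invariant spectrum previously derived for this scheme is not generated. For any local covariant choice of scale, a continuous spectrum requires $k$ to behave either as a function of the field or as an extremum of $G$ times the matter Lagrangian. We integrate the second scheme in the fixed point regime for arbitrary potential, and show that every inflating scaling solution $a\propto t^\alpha$ with sound speed $0<c_s<1$ is an attractor. In both schemes the tilts are $n_s-1=n_T=-2/(\alpha-1)$ and the tensor-to-scalar ratio is $r=(16/\alpha)\,c_s^{(\alpha+1)/(\alpha-1)}$. The first scheme has $c_s=1$ and is excluded by observation. In the second, the quartic trinomial potential gives a Dirac-Born-Infeld action, with $\alpha$ and $c_s$ known in closed form. We give fixed point couplings for which $n_s=0.968$ and $r=0.029$, and a trajectory on which inflation ends in classical Einstein gravity. The observed amplitude requires the couplings in the potential to be very small.
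\end{abstract}

\maketitle

\section{Introduction}

If gravity is asymptotically safe \cite{Weinberg,Reuter}, its couplings approach a renormalisation group (RG) fixed point at high energies, and their running may have left a trace in the primordial fluctuations. For reviews see \cite{Platania,Eichhorn}. A common way to estimate the effect is to insert the running couplings into the Einstein equations and let the RG scale $k$ depend on position \cite{BR02}. The scale has been tied to the Hubble rate \cite{BR07} and to the energy density \cite{Guberina}, or left to be determined by the Bianchi identity \cite{RS05,HLR}. Improvement of the action leads instead to scalar-tensor or $f(R)$ theories \cite{CE,CRS,Ohta}, which we do not consider here.

Contillo, Hindmarsh and Rahmede \cite{CHR} applied the Bianchi identity method to a scalar field. They found power-law inflation at a fixed point with a quartic trinomial potential, and derived a bounded scalar spectrum with $n_s=1$. That value is now excluded by about ten standard deviations \cite{Balkenhol}. Cai and Easson \cite{CE} perturbed the same equations, using the energy component of the conservation law. They obtained a sound speed which fails to approach unity at low energies, and took this as an argument against improving the field equations. Perturbations with a prescribed $k(t)$ were studied in \cite{Moti}. For a perfect fluid, Bonanno and Reuter \cite{BR04} also wrote down the spatial component of the Bianchi identity, which is our starting point.

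We show that the scheme of \cite{CHR} has no scalar perturbations at all, and that among all local scale identifications only two kinds support a spectrum. For a scaling solution at a fixed point, just one of them can agree with observation. We solve it for arbitrary potential, and find that the potential of \cite{CHR} can then give the measured tilt with an allowed tensor amplitude.

The surviving scheme has an action in which a variable coupling multiplies the matter Lagrangian, as proposed for fluids by Markov and Mukhanov \cite{MM}. A variational choice of $k$ was advocated in \cite{Koch}, for a different action. Once the scale is eliminated we meet known theories, namely power-law inflation with a non-canonical kinetic term \cite{ADM,GM,Chimento} and its Dirac-Born-Infeld (DBI) version \cite{ST,AST,Spalinski}. Their spectra and observational status are well studied \cite{Tsujikawa,Amani}. What we add is that the improved equations force this structure, together with its explicit relation to the fixed point potential.

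In Section \ref{s:Scale} we classify the scale identifications. Section \ref{s:FP} treats the fixed point regime, with the monomial and quartic potentials as examples. In Section \ref{s:Exit} we follow the evolution into the classical regime, and in Section \ref{s:Fluct} we compute the spectra and compare them with the data.

\section{Scale setting and the Bianchi identity}\label{s:Scale}

We use the signature $(-,+,+,+)$ and write
\ben
X=-\tfrac12\nb_\mu\phi\nb^\mu\phi,\qquad L=X-V(\phi,k),
\een
with the cosmological constant included in $V$. The functions $V$ and $G(k)>0$ are smooth. A prime on $V$ denotes $\partial_\phi$ at fixed $k$, and a subscript $k$ denotes $\partial_k$ at fixed $\phi$ and $X$. The improved Einstein equations are
\ben\label{Einstein}
R_{\mu\nu}-\tfrac12Rg_{\mu\nu}=8\pi G(k)\left(\nb_\mu\phi\nb_\nu\phi+g_{\mu\nu}L\right).
\een
Since $\nb^\mu\phi\nb_\mu\nb_\nu\phi=-\nb_\nu X$, their divergence is
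\ben\label{Bianchi}
\left[\nb^\mu(G\nb_\mu\phi)-GV'\right]\nb_\nu\phi+Q\,\nb_\nu k=0,\qquad Q\equiv\partial_k(GL).
\een
In this section we assume $X>0$. Let $u^\mu$ be the future unit normal to the surfaces of constant $\phi$, let a dot stand for $u^\mu\nb_\mu$, and let $D_\mu$ be the gradient along these surfaces. Projecting (\ref{Bianchi}) onto them gives
\ben\label{master}
Q\,D_\mu k=0 .
\een
This condition is empty for a homogeneous solution, but it holds exactly for every solution, however $k$ is chosen.

There are two ways to satisfy it identically. One is to take $k=k(\phi)$, which we call a \emph{field scale}. The other is to determine $k(\phi,X)$ from $Q=0$, assuming $Q_k\neq0$, which we call the \emph{variational scale}. In both cases define
\ben\label{action}
S=\int d^4x\sqrt{-g}\left[\frac{R}{16\pi G_0}+P(\phi,X)\right],\qquad P=\frac{G(k)}{G_0}\,L,
\een
where $G_0$ is a constant. In both cases $P_X=G/G_0$, so variation of the metric gives (\ref{Einstein}). For a field scale, the redefinition $d\chi=(G/G_0)^{1/2}d\phi$ turns (\ref{action}) into the action of a canonical scalar.

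We shall perturb a flat Friedmann-Robertson-Walker (FRW) background with $H=\dot a/a>0$ and $\epsilon=-\dot H/H^2>0$. In the comoving gauge $\delta\phi=0$, a scalar perturbation with wave number $p\neq0$ has the form
\ben\label{metric}
ds^2=-(1+2A)dt^2+2\partial_i\psi\,dt\,dx^i+a^2(1-2\R)\,d{\bf x}^2 ,
\een
and no gauge freedom remains. The perturbations of $X$, of the spatial curvature and of the expansion $\Theta=\nb_\mu u^\mu$ are
\ben\label{deltas}
\delta X=-2XA,\qquad \delta R^{(3)}=-\frac{4p^2}{a^2}\R,\qquad \delta\Theta=\frac{p^2}{a^2}\psi-3(\dot\R+HA).
\een

\subsection{Separately conserved stress-energy}\label{s:Rigid}

The scheme of \cite{HLR,CHR} supplements (\ref{Einstein}) with $\Box\phi=V'$. Contracting (\ref{Bianchi}) with $u^\nu$ then gives $\dot k\,(Q-2XG_k)=0$. Wherever Newton's coupling is running, so that $\dot k\neq0$ and $G_k\neq0$, we therefore have
\ben\label{CHRscale}
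Q=2XG_k\neq0,\qquad\text{or equivalently}\qquad X=-\frac{\partial_k(GV)}{G_k}.
\een
The second form is the scale-setting condition of \cite{CHR}. By the first form and (\ref{master}), $k$ is locally a function of $\phi$, as was noted there.

It follows from (\ref{CHRscale}) that $X$ is a function of $\phi$ as well. Hence $dt=d\phi/\dot\phi$ defines a time function with unit gradient, and the metric is synchronous, $ds^2=-dt^2+\gamma_{ij}(t,{\bf x})dx^idx^j$. With $\sigma_{ij}$ the shear, the Klein-Gordon equation, the Raychaudhuri equation and the Hamiltonian constraint read
\begin{align}
\Theta&=-(\ddot\phi+V')/\dot\phi,\nonumber\\
\sigma_{ij}\sigma^{ij}&=-\dot\Theta-\tfrac13\Theta^2-8\pi G(2X-V),\label{rigid}\\
R^{(3)}&=16\pi G(X+V)-\tfrac23\Theta^2+\sigma_{ij}\sigma^{ij}.\nonumber
\end{align}
Taken in turn, they show that $\Theta$, $\sigma_{ij}\sigma^{ij}$ and $R^{(3)}$ depend on $t$ alone. No expansion about a background has been made.

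The same steps apply to the linearised equations, because the factors $\dot k$, $G_k$, $Q$ and $\dot\phi$ by which we have divided are non-zero on the background. All three quantities in (\ref{deltas}) therefore vanish, which gives $A=\R=\psi=0$. \emph{In the scheme of \cite{CHR} there is no scalar perturbation with $p\neq0$, for any potential and any RG trajectory, while $G$ is running.}

The spectrum of \cite{CHR} was obtained from the quadratic action of an unconstrained scalar, whose modes violate (\ref{CHRscale}). The propagating mode of \cite{CE} is removed by (\ref{master}).

Tensor perturbations $h_{ij}$ are obstructed at the next order. There $\sigma_{ij}\sigma^{ij}=\frac14\dot h_{ij}\dot h_{ij}$ must be uniform in space, which already fails for a single linearly polarised plane wave.

\subsection{General local scale identification}\label{s:Local}

We now drop the separate Klein-Gordon equation and keep only (\ref{Einstein}), so that energy may be exchanged with the running couplings. Let $k$ be any scalar built smoothly from the metric, the field and finitely many of their derivatives.

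Consider first a time interval $I$ on which the background has $Q\neq0$. The linearisation of (\ref{master}) gives $\delta k=0$ in the gauge (\ref{metric}). Since $\phi$ is monotonic, the background defines a function $\bar k(\phi)$, and the perturbation obeys the linearised equations for this field scale. These are the equations for a canonical scalar \cite{Maldacena},
\ben\label{MS}
A=-\frac{\dot\R}{H},\qquad \psi=\frac{\R}{H}+\frac{a^2\epsilon}{p^2}\dot\R,\qquad
\ddot\R+\gamma\dot\R+\frac{p^2}{a^2}\R=0,\qquad\gamma=\frac{d\ln(a^3\epsilon)}{dt}.
\een

On the other hand, the scale identification expresses $\delta k$ as a linear differential operator acting on $A$, $\psi$ and $\R$. By homogeneity and isotropy, its coefficients are polynomials in $p^2$ which depend on $t$. Eliminating $A$, $\psi$ and the higher time derivatives with (\ref{MS}), we obtain
\ben\label{extra}
p^2\delta k=b_1(t,p^2)\,\dot\R+b_0(t,p^2)\,\R=0,
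\een
where $b_0$ and $b_1$ are polynomials in $p^2$ with smooth real coefficients. The time derivative of this condition is
\ben\label{extradot}
(\dot b_1-\gamma b_1+b_0)\,\dot\R+\left(\dot b_0-p^2b_1/a^2\right)\R=0 .
\een
For a non-zero solution of (\ref{MS}), $\R$ and $\dot\R$ never vanish together. The determinant of (\ref{extra}) and (\ref{extradot}) must therefore vanish throughout $I$:
\ben\label{det}
b_0^2+\frac{p^2}{a^2}\,b_1^2+b_0\dot b_1-b_1\dot b_0-\gamma\, b_0b_1=0 .
\een

Suppose that $b_0$ and $b_1$ do not both vanish identically. Let $n_i$ be the highest power of $p^2$ in $b_i$ whose coefficient is not identically zero on $I$, with $n_i=-\infty$ if there is none. The first two terms of (\ref{det}) have degrees $2n_0$ and $2n_1+1$, and the remaining terms have degree at most $n_0+n_1$. If $n_0>n_1$, the highest power comes from the first term alone. If $n_0\le n_1$, it comes from the second term alone. In either case the leading coefficient is non-zero at some time in $I$, and at that time (\ref{det}) has only finitely many roots $p^2$.

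If instead $b_0=b_1=0$, condition (\ref{extra}) is empty, and the linear theory is exactly that of the field scale $\bar k(\phi)$.

It remains to consider an interval on which the background has $Q=0$. Then (\ref{master}) gives nothing at first order, and at second order it gives $\delta Q\,D_\mu\delta k=0$. For a perturbation which is analytic in space, such as a finite sum of Fourier modes, one of the two factors vanishes identically at each time. Hence on a collection of intervals whose union is dense, a perturbation which extends to second order solves the linearised equations of either the variational scale or a field scale.

We have arrived at the following classification. \emph{On a background with $Q\neq0$, a local scale identification either admits scalar perturbations for at most finitely many wave numbers, or is equivalent at linear order to a field scale. The only further possibility is the variational scale, $\partial_k(GL)=0$.}

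The usual identifications are of the first kind when $Q\neq0$. For $k\propto\Theta$, the covariant version of $k\propto H$, Eqs.\ (\ref{deltas}) and (\ref{MS}) give $\delta\Theta=\epsilon\dot\R+p^2\R/(a^2H)$, so that $b_1\neq0$. For $k^4\propto X+V$, and for $k^2\propto R=16\pi G(2V-X)$, the condition $\delta k=0$ implies $\delta X=0$. Then $\dot\R=0$, and (\ref{MS}) gives $\R=0$.

\subsection{The variational scale}

With $Q=0$, Eq.\ (\ref{Bianchi}) becomes the field equation of the action (\ref{action}),
\ben\label{KG}
\nb^\mu(G\nb_\mu\phi)=GV' .
\een
Differentiating $Q=0$ gives $\partial k/\partial X=-G_k/Q_k$. The sound speed \cite{GM} is therefore given by
\ben\label{cs}
\frac1{c_s^2}=1+\frac{2XP_{XX}}{P_X}=1-\frac{2X\,G_k^2}{G\,Q_k}.
\een
There is no ghost, since $P_X>0$. For $G_k\neq0$, \emph{the perturbations are stable and subluminal, $0<c_s^2<1$, precisely when $k$ is a maximum of $GL$.}

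If $G$ does not run, then $c_s=1$ and the condition on $k$ reduces to $\partial_kV=0$. This is the condition found in the quasi-classical regime of \cite{CHR}, so the two schemes agree there.

\section{Scaling solutions in the fixed point regime}\label{s:FP}

At a fixed point,
\ben
G=\Gt/k^2,\qquad V=k^4\,\Vt(\pt),\qquad \pt=\phi/k ,
\een
with $\Gt$ constant. We leave the function $\Vt$ arbitrary. By a scaling solution we mean one with $H\propto\phi\propto k\propto1/t$, and we write $H=\alpha/t$.

The scale-invariant field scales are those with constant $\pt$. They give a canonical field $\chi\propto\ln\phi$ with an exponential potential, and hence ordinary power-law inflation. We return to them in Section \ref{s:Fluct}, and treat the variational scale here.

Define $w(\pt)=\pt\Vt'-2\Vt$, where primes on $\Vt$ and $w$ refer to $\pt$. Then $Q=\Gt k\,(w-2X/k^4)$, and on $Q=0$ we have $Q_k=\Gt(4w-\pt w')$. The scale condition and the Einstein equations become
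\ben\label{FRW}
\dot\phi^2=k^4w,\qquad 3H^2=4\pi\Gt k^2\,\pt\Vt',\qquad \dot H=-4\pi\Gt k^2w .
\een
For comparison, (\ref{CHRscale}) gives $\dot\phi^2=-k^4w$. From (\ref{FRW}) and (\ref{cs}),
\ben\label{epscs}
\epsilon=\frac{3w}{\pt\Vt'}=\frac{3w}{w+2\Vt},\qquad c_s^2=1-\frac{4w}{\pt w'}.
\een
We take $\pt>0$, and call an interval of $\pt$ admissible if on it
\ben\label{admissible}
\Vt>0,\qquad \pt w'>4w>0 .
\een
These inequalities say that $0<\epsilon<3$ and $0<c_s^2<1$. In particular, every inflating scaling solution with $0<c_s^2<1$ lies in an admissible interval.

The system has a first integral, of the type known for non-canonical scalars with an inverse square potential \cite{Chimento}. Eqs.\ (\ref{Einstein}) and (\ref{KG}) give
\ben
\frac{d}{dt}(a^3H)=8\pi Ga^3V,\qquad \frac{d}{dt}(a^3G\phi\dot\phi)=Ga^3(2X-\phi V').
\een
Since $2X+2V-\phi V'=2X-k^4w=0$, the quantity
\ben\label{J}
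J=a^3H\,(1-\Sigma),\qquad \Sigma=-\frac{4\pi G\phi\dot\phi}{H},
\een
is constant. By (\ref{FRW}), $\Sigma^2$ depends only on $\pt$:
\ben\label{Sigma}
\Sigma^2=4\pi\Gt\pt^2\epsilon=\frac{12\pi\Gt\,\pt\, w}{\Vt'},\qquad
\frac{d\ln\Sigma^2}{d\ln\pt}=\frac{\pt w'}{w}\left(1-\frac\epsilon3\right).
\een
The second equation follows from $w'=\pt\Vt''-\Vt'$. Thus $\Sigma^2$ increases strictly on an admissible interval. With $N=\ln a$, Eq.\ (\ref{J}) is equivalent to
\ben\label{flow}
\frac{d\Sigma}{dN}=(3-\epsilon)(1-\Sigma),
\een
in which $\epsilon$ is a function of $\Sigma$. This reduces the general solution to a quadrature.

A scaling solution has constant $\Sigma$, and hence $\Sigma=1$. Conversely, a root $\pt_*$ of $\Sigma^2=1$ gives, for $\dot\phi<0$, a solution on which $\pt$, $\epsilon$ and $H/k$ are constant. The scaling solutions are therefore determined by
\ben\label{scaling}
12\pi\Gt\,\pt_*\,w(\pt_*)=\Vt'(\pt_*),\qquad \alpha=\frac1\epsilon=4\pi\Gt\pt_*^2 ,
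\een
and an admissible interval contains at most one.

Suppose that it contains one, and take any expanding solution with $\dot\phi<0$ which starts in the interval. By (\ref{flow}), $\pt$ moves monotonically towards $\pt_*$ and stays in a compact subinterval. There $3-\epsilon$ has a positive lower bound. Also $\dot H>-3H^2$, so that $N\to\infty$. It follows that $\Sigma\to1$. \emph{For any fixed point potential, the scaling solution attracts all such solutions, and deviations from it decay as $1/(a^3H)$.}

\subsection{Monomial potential}

For $\Vt=\lt_n\pt^n$ with $n>0$, Eq.\ (\ref{epscs}) gives
\ben
\epsilon=\frac{3(n-2)}{n},\qquad c_s^2=1-\frac4n .
\een
Inflation needs $2<n<3$, while $c_s^2>0$ needs $n>4$, so no monomial gives stable inflation. For constant $\Vt$, as at a Gaussian matter fixed point, (\ref{FRW}) has no expanding solution.

\subsection{Quartic potential}\label{s:Quartic}

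For $\Vt=\lt_0+\lt_2\pt^2+\lt_4\pt^4$ we have $w=2(\lt_4\pt^4-\lt_0)$ and $\pt w'-4w=8\lt_0$. Admissibility thus requires $\lt_0>0$ and $\lt_4>0$. We also take $\lt_2>-2(\lt_0\lt_4)^{1/2}$, so that $\Vt$ is positive everywhere. The function
\ben
GL=\Gt\left[\frac{X-\lt_4\phi^4}{k^2}-\lt_0k^2-\lt_2\phi^2\right]
\een
has its maximum at $k^4=(\lt_4\phi^4-X)/\lt_0$, which gives
\ben\label{DBI}
P=-\frac{\Gt}{G_0}\left[2\sqrt{\lt_0\lt_4}\;\phi^2\sqrt{1-\frac{X}{\lt_4\phi^4}}+\lt_2\phi^2\right].
\een
In terms of $\ln\phi$, this is the DBI Lagrangian with exponential warp factor and potential.

The admissible interval is $\pt^4>\lt_0/\lt_4$. Across it,
\ben
\Sigma^2=12\pi\Gt\,\frac{\lt_4\pt^4-\lt_0}{\lt_2+2\lt_4\pt^2}
\een
rises from zero to infinity, so there is exactly one scaling solution. The Lagrangian (\ref{DBI}) is regular at $\dot\phi=0$, so (\ref{flow}) holds for either sign of $\Sigma$. Every expanding solution with $\phi>0$ is therefore attracted to the scaling solution.

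Introduce the combinations
\ben
\ell_0=(4\pi\Gt)^2\,\frac{\lt_0}{\lt_4},\qquad \ell_2=4\pi\Gt\,\frac{\lt_2}{\lt_4}.
\een
Then (\ref{scaling}) reads $3\alpha^2-2\alpha=\ell_2+3\ell_0$, and admissibility means $\alpha>\sqrt{\ell_0}$. This selects the larger root:
\ben\label{alphacs}
\alpha=\frac{1+\sqrt{1+3\ell_2+9\ell_0}}{3},\qquad c_s=\frac{\sqrt{\ell_0}}{\alpha}.
\een
The solution inflates if and only if $\ell_2+3\ell_0>1$. Moreover, every pair $\alpha>1$, $0<c_s<1$ is realised, by
\ben\label{inverse}
\ell_0=\alpha^2c_s^2,\qquad \ell_2=3\alpha^2(1-c_s^2)-2\alpha .
\een
The corresponding potential is positive, since $\ell_2+2\sqrt{\ell_0}=\alpha(1-c_s)[3\alpha(1+c_s)-2]>0$. The line $\ell_2=-2\sqrt{\ell_0}$, near which small perturbations were sought in \cite{CHR}, is the boundary $c_s=1$ of this region.

\section{The transition to the classical regime}\label{s:Exit}

Inflation can end only if the couplings leave the fixed point. To show that this can happen consistently, we take $\lt_0,\lt_2,\lt_4>0$ and the trajectory
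\ben\label{traj}
G=\frac{\Gt}{K^2},\qquad V=\lt_0k^2K^2+\lt_2K^2\phi^2+\lt_4\phi^4,\qquad K^2=k^2+k_0^2,\qquad k_0^2=\frac{\Gt}{G_0}.
\een
The dimensionless couplings approach their fixed point values as $k\to\infty$, and $G(0)=G_0$. The cosmological constant is $\Lt k^2$, with $\Lt=8\pi\Gt\lt_0$. The gravitational part of (\ref{traj}) is the interpolation used in \cite{CE}. It is a model of the crossover, and is not derived from a flow equation.

In terms of $s=G/G_0\in(0,1]$,
\ben
P=s\,(X-\lt_4\phi^4)-\lt_0k_0^4\left(\frac1s-1\right)-\lt_2k_0^2\phi^2 .
\een
This is concave in $s$, and its maximum over $k\ge0$ lies at
\ben\label{Kmax}
K^4=\max\left\{k_0^4,\ (\lt_4\phi^4-X)/\lt_0\right\}.
\een
The couplings depend on $k^2$, so $Q=0$ also holds when the maximum is at $k=0$.

With the momentum $\Pi=s\dot\phi$, the homogeneous equations become
\ben\label{Ham}
\dot\phi=\frac{\Pi}{s},\qquad \dot\Pi=-3H\Pi-2\lt_2k_0^2\phi-4s\lt_4\phi^3,\qquad 3H^2=8\pi G_0E,
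\een
where
\ben\label{E}
s=\min\left\{1,\ \sqrt{\frac{\lt_0k_0^4+\Pi^2/2}{\lt_4\phi^4}}\right\},\qquad
E=\frac{\Pi^2}{2s}+s\lt_4\phi^4+\lt_0k_0^4\left(\frac1s-1\right)+\lt_2k_0^2\phi^2 .
\een
The right-hand sides are locally Lipschitz in $(\phi,\Pi)$. Along an expanding solution,
\ben
\dot E=-3H\Pi^2/s\le0,\qquad E\ge\tfrac12\Pi^2+\lt_2k_0^2\phi^2,
\een
so the solution remains bounded. By (\ref{Ham}), the only invariant set on which $\dot E=0$ is the origin. LaSalle's invariance principle then gives $(\phi,\Pi)\to(0,0)$. In particular, $\lt_4\phi^4\le\lt_0k_0^4$ from some finite time onwards, and then $s=1$.

\emph{Every expanding flat FRW solution therefore has $k=0$ after a finite time.} From then on it obeys the classical Einstein and Klein-Gordon equations, with Newton constant $G_0$ and potential $\lt_2k_0^2\phi^2+\lt_4\phi^4$. The field eventually oscillates about the minimum, and inflation ends.

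While $k>0$, the Lagrangian is the fixed point Lagrangian (\ref{DBI}) plus the constant $\lt_0k_0^4$. On the scaling solution, (\ref{FRW}) with $k$ replaced by $K$ gives
\ben\label{Hsq}
H^2=\alpha\Lt K^2\,\frac{1-c_s^2}{c_s^2}.
\een
The size of the constant relative to the energy density is thus
\ben\label{delta}
\delta=\frac{\lt_0k_0^4}{E}=\frac{s\,c_s^2}{3\alpha(1-c_s^2)} .
\een
We show in the Appendix that, to first order, it changes $H$, $\epsilon$ and $c_s$ by fractions smaller than $2\delta$. For large $\alpha$ and small $c_s$, the scaling solution is therefore accurate all the way down to $k=0$, which is reached at $\phi^2=\alpha/(4\pi G_0)$.

The quartic term is then a fraction $\alpha/\ell_2\simeq1/(3\alpha)$ of the mass term. In the slow-roll approximation, classical inflation continues for a further $2\pi G_0\phi^2=\alpha/2$ e-foldings.

\section{Cosmological fluctuations}\label{s:Fluct}

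\subsection{Scalar and tensor spectra}

Both consistent schemes have the action (\ref{action}), so their perturbations can be quantised in the standard way. In conformal time $\tau$, the quadratic action is \cite{GM}
\ben\label{S2}
S^{(2)}=\int d\tau\,d^3x\left\{\frac{z^2}{2}\left[(\partial_\tau\R)^2-c_s^2(\partial_i\R)^2\right]
+\frac{a^2}{64\pi G_0}\left[(\partial_\tau h_{ij})^2-(\partial_lh_{ij})^2\right]\right\},\qquad
z^2=\frac{a^2\epsilon}{4\pi G_0c_s^2},
\een
with $c_s=1$ for a field scale.

The normalisation involves the constant $G_0$, whose value is fixed by the classical regime. It cannot involve $G(k)$. The transverse traceless part of (\ref{Einstein}) contains no $\dot G$ term, so the conserved Wronskian of the tensor modes carries the weight $a^2$, not $a^2/G(k)$. Likewise $z$ is proportional to $\sqrt G\,a\dot\phi/(Hc_s)$. The function $a\dot\phi/H$ used in \cite{CHR} lacks the factor $\sqrt G\propto t$, and this is the origin of the value $n_s=1$ found there.

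On a scaling solution with $\alpha>1$ we have $z\propto a$ and $-\tau=\alpha/[(\alpha-1)aH]$. The positive frequency modes are, up to a phase,
\ben
\R_p=\frac{\sqrt{-\pi\tau}}{2z}\,H^{(1)}_\nu(-c_sp\tau),\qquad \nu=\frac32+\frac1{\alpha-1},
\een
and the tensor modes have the same index $\nu$ with unit speed. At late times $|H_\nu^{(1)}(x)|\to\Gamma(\nu)(2/x)^\nu/\pi$, which gives
\ben\label{spectra}
\PS_\R=C\,\frac{\alpha\,G_0H^2}{\pi c_s}\bigg|_{aH=c_sp},\qquad
\PS_t=C\,\frac{16G_0H^2}{\pi}\bigg|_{aH=p},\qquad
C=\left[\frac{2^{\nu-3/2}\,\Gamma(\nu)}{\Gamma(3/2)}\right]^2\left(1-\frac1\alpha\right)^{2\nu-1}.
\een
Since $H\propto(aH)^{-1/(\alpha-1)}$, the tilts and the tensor-to-scalar ratio at equal $p$ are
\ben\label{main}
n_s-1=n_T=-\frac{2}{\alpha-1},\qquad
r=\frac{16}{\alpha}\,c_s^{(\alpha+1)/(\alpha-1)}=16\,\frac{1-n_s}{3-n_s}\;c_s^{\,2-n_s}.
\een
No slow-roll expansion has been used. Together with (\ref{epscs}) and (\ref{scaling}), these formulae give the spectra for any fixed point potential. The scalar tilt is always red, so the spectrum is not bounded as $p\to0$.

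\subsection{Tilt and tensor-to-scalar ratio}

The combined Planck, SPT, ACT and BICEP/Keck data give $n_s=0.9682\pm0.0032$, and $r<0.034$ at $95\%$ confidence. With DESI data included, $n_s=0.9728\pm0.0029$ \cite{Balkenhol}.

For a field scale, (\ref{main}) gives $r>0.15$ whenever $n_s<0.98$. \emph{A scaling solution can therefore account for the observed perturbations only with the variational scale.} At the two central values of $n_s$, it must have $c_s\lesssim0.144$ and $c_s\lesssim0.166$ respectively, whatever the potential.

For the quartic potential there is also a lower limit. At leading order in $1/\alpha$, a DBI Lagrangian gives the bispectrum amplitude \cite{AST,Planck9}
\ben
f_{\rm NL}^{\rm DBI}=-\frac{35}{108}\left(\frac1{c_s^2}-1\right).
\een
Planck finds $f_{\rm NL}^{\rm DBI}=14\pm38$, and $c_s\ge0.086$ at $95\%$ confidence \cite{Planck9}. Combining the separate limits at $n_s=0.9682$, we obtain the window
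\ben\label{window}
0.020\lesssim r<0.034,\qquad -44\lesssim f_{\rm NL}^{\rm DBI}\lesssim-15 .
\een
At $n_s=0.9728$, the lower limit on $r$ becomes $0.017$.

By (\ref{inverse}), the whole window is realised by positive quartic potentials. For example, $\ell_0=64$ and $\ell_2=11968$ give $\alpha=64$ and $c_s=1/8$, so that
\ben\label{example}
n_s=0.968,\qquad r=0.029,\qquad f_{\rm NL}^{\rm DBI}\simeq-20 .
\een

On the trajectory (\ref{traj}) this example has $\delta<10^{-4}$, and the classical stage lasts about $32$ e-foldings. Modes which cross the sound horizon $55$ e-foldings before the end of inflation do so while $G$ is still running, at $G_0/G\simeq e^{2(55-32)/64}\simeq2.05$. They are far outside the horizon when $k$ reaches zero, so (\ref{example}) applies to them.

These modes are generated at $k\sim k_0$. The fixed point formulae hold there because the mass term in (\ref{traj}) scales with $1/G$. On other trajectories they receive corrections which are not small at $k\sim k_0$.

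\subsection{Amplitude}

Inserting (\ref{Hsq}) and $K^2=\Gt/G$ into (\ref{spectra}), we find for the quartic potential
\ben\label{amp}
\PS_\R=\frac{C}{\pi}\,\Gt\Lt\;\frac{\alpha^2(1-c_s^2)}{c_s^3}\;\frac{G_0}{G(k)}\bigg|_{aH=c_sp}.
\een
The product $\Gt\Lt$ can be varied at fixed $\ell_0$ and $\ell_2$, so the amplitude is independent of $n_s$ and $r$. In our example $C\simeq0.99$, and the measured value $\PS_\R=2.1\times10^{-9}$ \cite{Planck10} gives
\ben\label{values}
\Gt\Lt\simeq1.6\times10^{-15},\qquad \Gt\lt_2\simeq1.5\times10^{-13},\qquad \lt_4\simeq1.5\times10^{-16}.
\een
Because $G(k)\le G_0$, generating the modes deeper in the fixed point regime would only lower these values.

\section{Conclusions}

We have classified the local scale identifications for the RG improved Einstein equations with a single scalar field. Fixing the scale by separate conservation of stress-energy makes the expansion, the magnitude of the shear and the scalar curvature of the comoving slices exactly uniform. The inflating backgrounds of \cite{CHR} therefore carry no scalar perturbations. A continuous spectrum requires the scale to follow the field or to extremise $G(k)L$.

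At a fixed point, scaling solutions of the first kind produce too many gravitational waves. For the second kind we reduced the dynamics to a quadrature for arbitrary potential, showed that the stable subluminal scaling solutions are attractors, and obtained their spectra exactly. The quartic trinomial potential leads to DBI inflation. It can fit the present data, and on the trajectory (\ref{traj}) it ends in classical gravity. It predicts the window (\ref{window}), which improved limits on tensor modes would close or confirm.

As in \cite{CHR}, the fixed point couplings have been treated as free parameters. We have not shown that a flow equation has a fixed point with the values (\ref{values}), and the truncations known to us give a much larger $|\Gt\Lt|$ (see for example \cite{Ohta}). Eqs.\ (\ref{alphacs}), (\ref{main}) and (\ref{amp}) provide a direct test for any quartic fixed point that may be found.

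\section{Appendix}

We compute the first-order effect of the constant term in the Lagrangian of Section \ref{s:Exit}. For $k>0$, set $Y=\lt_0k_0^4+\Pi^2/2$. Eq.\ (\ref{E}) and the relation $c_s^2=\lt_0K^4/(\lt_4\phi^4)$ give
\ben
E=\left(2\sqrt{\lt_4Y}+\lt_2k_0^2\right)\phi^2-\lt_0k_0^4,\qquad
s=\frac{\sqrt{Y/\lt_4}}{\phi^2},\qquad c_s^2=\frac{\lt_0k_0^4}{Y},\qquad \epsilon=\frac{4\pi G_0\Pi^2}{sH^2}.
\een
Regarding $H$ as a function of $\phi$, the equation $\dot H=-4\pi G_0\Pi\dot\phi$ gives $\Pi=-(dH/d\phi)/(4\pi G_0)$.

Without the last term in $E$, the scaling solution is $H=h\phi$ with $h$ constant. We write $H=h\phi\,(1+\beta\delta)$, where $\delta\propto\phi^{-2}$ is given by (\ref{delta}). At fixed $\phi$, the changes are then $\Delta H/H=\beta\delta$ and $\Delta\Pi/\Pi=-\beta\delta$. Using $\Pi\,\partial E/\partial\Pi=\Pi^2/s=2\epsilon E/3$, the Friedmann equation at first order reads
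\ben
2\beta=-\frac{2\epsilon}{3}\beta-1,\qquad\text{so that}\qquad\beta=-\frac{3}{6+2\epsilon}.
\een
The solution of the homogeneous linearised equation is the decaying mode of Section \ref{s:FP}. Since $\Delta Y/Y=-2(1-c_s^2)\beta\delta$, we obtain
\ben
\frac{\Delta c_s}{c_s}=(1-c_s^2)\,\beta\delta,\qquad \frac{\Delta\epsilon}{\epsilon}=-(3+c_s^2)\,\beta\delta .
\een
As $|\beta|<1/2$, all three fractional changes are smaller than $2\delta$. Finally $d\delta/dN=2\delta/\alpha$, so their time dependence shifts $n_s$ only at order $\delta/\alpha$.

\end{document}
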